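\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Landau-Kolmogorov Problem on a Finite Interval for Arbitrary Rearrangement-Invariant Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Landau-Kolmogorov problem $\|f^{(k)}\|_\infty\to\sup$, $\|f\|_p\le\delta$, $\|f^{(r)}\|_s\le 1$, on $\II=[-1,1]$ and prove that an endpoint is the worst point for all $1\le p,s\le\infty$, $0\le k<r$ and $\delta>0$. This follows from a statement which involves no choice of norms for $f$ and $f^{(r)}$: for every $f$ there is a function $g$ such that $g^{(k)}(-1)=\|f^{(k)}\|_\infty$, while $g$ and $g^{(r)}$ are majorized by $f$ and $f^{(r)}$ in the sense of Hardy, Littlewood and P\'olya. Hence the Karlin-type conjecture holds for every pair of rearrangement-invariant norms. We reduce the problem on sharp additive inequalities, the Stechkin problem and the problem of optimal recovery to the endpoint, and we describe extremal functions for $1<p,s<\infty$. We also show that the sharp constant in the Markov-Nikolskii inequality $\|Q^{(k)}\|_\infty\le M\|Q\|_p$ for algebraic polynomials is attained at the endpoint for all $k$ and all $p\ge1$.\\
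MSC2010 (primary): 41A17, 41A35, 26D10.\\
MSC2010 (secondary): 41A44, 46E30.
\end{abstract}

\section{Introduction}

The Landau-Kolmogorov problem asks how large an intermediate derivative can be when a function and one of its higher derivatives are bounded in given norms. We study it on $\II=[-1,1]$, with the intermediate derivative measured in the uniform norm.

We write $\|\cdot\|_p$ for the norm of the real space $L_p=L_p(\II)$, and $p'$ for the conjugate exponent. For $r\in\mathbb N$, the space $L^r_s$ consists of the functions $f$ with $f^{(r-1)}$ absolutely continuous and $f^{(r)}\in L_s$. We put $W^r_s=\{f\in L_s^r:\|f^{(r)}\|_s\le1\}$. For $0\le k\le r-1$, $1\le p,s\le\infty$, $t\in\II$ and $\delta>0$, set
\[
\Omega_t(\delta)=\sup\left\{|f^{(k)}(t)|:f\in W^r_s,\ \|f\|_p\le\delta\right\},\qquad
\Omega(\delta)=\sup_{t\in\II}\Omega_t(\delta).
\]
To find $\Omega$ is {\it the Landau-Kolmogorov problem}, and to find $\Omega_t$ is its {\it pointwise} version. The pointwise problem is the maximization of a linear functional over a convex set, so it can be treated by duality. The difficulty is to locate the worst point $t$. For $p=s=\infty$, S.~Karlin~\cite{Kar} conjectured that
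\begin{equation}\label{karlin}
\Omega(\delta)=\Omega_{-1}(\delta),\qquad\delta>0,
\end{equation}
and D.~Skorokhodov~\cite{Sko} made the same conjecture in the Taikov case $p=s=2$. The published results known to us cover the following situations (see~\cite{Sha,Sko} for detailed references).
\begin{enumerate}
\item $p=s=\infty$. The pointwise problem was solved by S.~Karlin~\cite{Kar} and A.~Pinkus~\cite{Pin}. For $r\le4$, equality~\eqref{karlin} is due to E.~Landau, C.\,K.~Chui and P.\,W.~Smith, M.~Sato, A.\,I.~Zvyagintsev and A.\,Ya.~Lepin, and N.~Naidenov. B.-O.~Eriksson~\cite{Eri} proved it for $1/\delta=2^{r-1}r!$. A.\,Yu.~Shadrin~\cite{Sha} proved it for all larger $\delta$, and for every $\delta$ when $k=1,2$ and for some further pairs $(r,k)$ with $r\le11$.
\item $k=r-1$, $s=1$. The function $\Omega$ was found by V.\,I.~Burenkov.
\item $r=2$, $k=1$, $p=\infty$. The functions $\Omega_t$ and $\Omega$ were found by Yu.\,V.~Babenko and by V.\,I.~Burenkov and V.\,A.~Gusakov. A case with $r=3$, $k=1$, $p=\infty$ is due to D.~Skorokhodov.
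\item $p=s=2$. D.~Skorokhodov~\cite{Sko} found $\Omega_t$ for all $r$ and $k$, and proved~\eqref{karlin} for $r\le2$.
\end{enumerate}
The methods available for general $r$ are tied to the norms: alternation for $L_\infty$ and eigenfunction expansions for $L_2$. We show that~\eqref{karlin} holds for all $p$ and $s$, and that the only relevant property of the two norms is their invariance under rearrangements.

\subsection{Related problems}

{\sl Additive inequalities.} For $A\ge0$, the least constant $B$ in the inequality
\begin{equation}\label{additive}
\|f^{(k)}\|_\infty\le A\|f\|_p+B\|f^{(r)}\|_s,\qquad f\in L^r_s,
\end{equation}
is $B(A)=\sup_{\delta>0}(\Omega(\delta)-A\delta)$. Let $\Gamma$ be the set of pairs $(A,B(A))$ with $B(A)<\infty$. Putting $|f^{(k)}(t)|$ on the left of~\eqref{additive}, we define $B_t(A)$ and $\Gamma_t$ in the same way. The equality $\Gamma=\Gamma_{-1}$ was conjectured for $p=s=2$ in~\cite{Sko}. There the pair with the least $A$ was also found for $k\in\{r-2,r-1\}$.

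{\sl The Markov-Nikolskii inequality.} Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. Restricted to $\mathcal P_n$ with $n=r-1$, inequality~\eqref{additive} becomes
\begin{equation}\label{markov}
\|Q^{(k)}\|_\infty\le M\|Q\|_p,\qquad Q\in\mathcal P_n.
\end{equation}
The sharp constant $M$ was found by V.\,A.~Markov for $p=\infty$ (see~\cite{Sha04}), by G.~Labelle~\cite{Lab} for $p=2$, and by I.\,E.~Simonov~\cite{Sim} for $p=1$ and $k\ge(n-1)/3$. For $k=0$ and all $p\ge1$, V.\,V.~Arestov and M.\,V.~Deikalova~\cite{AD} reduced the problem to the endpoint. We know of no such reduction for general $k$ and $p$.

{\sl Approximation and recovery of the differentiation operator.} The problem of S.\,B.~Stechkin~\cite{Ste} is to find
\[
E_N=\inf_{\|S\|\le N}\ \sup_{f\in W^r_s}\|f^{(k)}-Sf\|_\infty,\qquad N\ge0,
\]
where $S:L_p\to L_\infty$ is linear. Let $\mathscr R$ be either the set $\mathscr L$ of linear maps or the set $\mathscr O$ of all maps from $L_p$ to $L_\infty$. The error of optimal recovery is
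\[
\mathcal E_\delta(\mathscr R)=\inf_{S\in\mathscr R}\sup\left\{\|f^{(k)}-Sg\|_\infty:f\in W^r_s,\ \|f-g\|_p\le\delta\right\}.
\]
The following relations are well known (see~\cite{Ste,Are}):
\begin{equation}\label{relations}
E_N\ge B(N),\qquad \Omega(\delta)\le\mathcal E_\delta(\mathscr O)\le\mathcal E_\delta(\mathscr L)\le\inf_{N\ge0}(E_N+N\delta).
\end{equation}

\subsection{Contribution and organization of the paper}

Let $f^*$ be the non-increasing rearrangement of $|f|$. We write $g\prec f$ if $\int_0^xg^*\le\int_0^xf^*$ for all $x>0$. Our results are as follows.
\begin{itemize}
\item For all $0\le k\le r-1$ and $f\in L_1^r$, there is $g\in L_1^r$ such that
\begin{equation}\label{main}
g\prec f,\qquad g^{(r)}\prec f^{(r)},\qquad g^{(k)}(-1)=\|f^{(k)}\|_\infty.
\end{equation}
This is the main result (Theorem~\ref{thm_main}).
\item Equality~\eqref{karlin} holds for all $p$ and $s$, and for every pair of rearrangement-invariant norms (Theorem~\ref{thm_LK}). The conjectures of~\cite{Kar} and~\cite{Sko} quoted above correspond to two particular pairs.
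\item $\Gamma=\Gamma_{-1}$, and the quantities $E_N$ and $\mathcal E_\delta$ are determined by the problem at the endpoint (Theorems~\ref{thm_LK} and~\ref{thm_stechkin}).
\item The sharp constant in~\eqref{markov} is attained at the endpoint for all $k$ and $p$. For $p<\infty$ and all $k$ and $s$, we find the sharp inequality~\eqref{additive} with the least $A$ (Theorem~\ref{thm_markov}).
\end{itemize}
We prove~\eqref{main} for $1\le k\le r-3$ in Section~\ref{low}, and for $k\in\{r-2,r-1\}$, $k\ge1$, in Section~\ref{high}. Section~\ref{uniform} contains the simple case $k=0$ and the applications. The conjecture on eigenfunctions proposed in~\cite{Sko} as a route to~\eqref{karlin} is neither used nor proved here.

\subsection{Main ideas of the proof}

If $|f^{(k)}|$ is maximal at an interior point $t$ and $k\le r-2$, then $f^{(k+1)}(t)=0$. The use of this condition goes back to I.~Schur and to P.~Erd\H os and G.~Szeg\H o. A.\,Yu.~Shadrin~\cite{Sha} applied it to Karlin's conjecture and showed that, for polynomials in the uniform norm, it improves the endpoint bound by the factor $k+1$.

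For $k\le r-3$ we use this condition to obtain $g$ as an average of dilations of $f$ about $t$. The idea of moving the maximum to the endpoint by an operator of norm one is taken from~\cite{AD}, where $k=0$ and the operator is a generalized translation. Our operator is different, because it has to preserve the $k$-th derivative at the point and to contract both $f$ and $f^{(r)}$. Its kernel is built from Legendre polynomials and is estimated by the Mellin transform.

For $k\ge r-2$ we argue by duality. As in~\cite{Ste,Sko}, we represent $f^{(k)}(-1)$ as the sum of a functional of $f$ and a functional of $f^{(r)}$. Given any such formula, we construct a formula at $t$ whose two kernels are majorized by the given ones. For this we mix the given formula with the best formula that is exact on $\mathcal P_k$ on a shorter interval. Comparison with a polynomial problem on a shorter interval is also used in~\cite{Sha}.

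We need some standard facts (see~\cite[Chapters 2, 3]{BS}). Functions given on a subinterval are extended by zero, and $\chi_E$ is the indicator of a set $E$. Let $d_f(\theta)$ be the measure of $\{|f|>\theta\}$, and let $[f,h]=\int_0^\infty f^*h^*$.
\begin{itemize}
\item[(R1)] $g\prec f$ if and only if $\int(|g|-\theta)_+\le\int(|f|-\theta)_+$ for all $\theta\ge0$. Moreover, $\int(|f|-\theta)_+=\int_\theta^\infty d_f$.
\item[(R2)] $[f,h]=\sup\{\int gh:g\prec f\}$. If $g\prec f$, then $\|g\|_X\le\|f\|_X$ for every rearrangement-invariant Banach function norm. Examples are the $L_p$ norms, the Orlicz norms and the Lorentz norms.
\item[(R3)] If a linear operator $T$ has norm at most $1$ both in $L_1$ and in $L_\infty$, then $Tf\prec f$.
\item[(R4)] The set $\{g\in L_1:g\prec f\}$ is convex, closed and uniformly integrable. Hence it is weakly compact in $L_1$.
\end{itemize}

\section{Case $1\le k\le r-3$}\label{low}

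Let $0<a\le b$, $a+b=1$, and $J=(-1/a,1/b)$. Consider a function $\kappa\in L_1(\RR)$ for which there are a polynomial $Q\in\mathcal P_{k-2}$ (with $Q=0$ if $k=1$) and a function $c$, constant on each of the half-lines $\RR_\pm$, such that
\[
\tilde\kappa(\xi):=\kappa(\xi)-Q(\xi)-c(\xi)\xi^k
\]
vanishes on $J$. Put $G=\int_\RR(\kappa(\xi)-Q(\xi))\xi^{-k}\dd\xi$. We call $\kappa$ {\it admissible} if $G>0$ and
\[
{\rm(A)}\ \int_\RR|\kappa|\dd\xi\le G,\qquad
{\rm(B)}\ \max_\pm\int_{\RR_\pm}|\xi\kappa|\dd\xi\le G,\qquad
{\rm(C)}\ \int_\RR\frac{|\tilde\kappa|}{|\xi|^{k+2}}\dd\xi\le G.
\]

\begin{lemma}\label{lem_operator}
Let $1\le k\le r-3$, let $\kappa$ be admissible, and let $f\in L_1^r[-a,b]$ satisfy $f^{(k+1)}(0)=0$. Extend $f$ by zero and put
\[
g(x)=Tf(x):=\frac1G\int_\RR\kappa(\xi)f(x/\xi)\dd\xi,\qquad 0<x<1.
\]
Then $g$ extends to a function in $L_1^r[0,1]$, and $g\prec f$, $g^{(r)}\prec f^{(r)}$, $g^{(k)}(0)=f^{(k)}(0)$.
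\end{lemma}

\begin{lemma}\label{lem_kernel}
An admissible function exists for every $k\ge1$ and $0<a\le1/2$.
\end{lemma}

These two lemmas give the result of this section.

\begin{theorem}\label{thm_low}
Let $1\le k\le r-3$. For every $f\in L_1^r$ there is $g\in L_1^r$ satisfying~\eqref{main}.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem_operator}}

We may assume that $G=1$. By (A) and (B), the operator $T$ has norm at most $1$ in $L_\infty$ and in $L_1$. For $L_1$ we use that positive and negative $\xi$ involve the values of $f$ on disjoint intervals. Hence $g\prec f$. Since $|\xi|\ge1$ outside $J$ and $r-1\ge k+2$, condition (C) gives in the same way
\[
g_r\prec f^{(r)},\qquad\text{where}\quad g_r(x)=\int_\RR\tilde\kappa(\xi)\xi^{-r}f^{(r)}(x/\xi)\dd\xi,\quad 0<x<1.
\]
Let $\Pi$ be the span of the powers $x^j$ with $0\le j\le r-1$, $j\ne k$. It suffices to prove that
\begin{equation}\label{structure}
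g(x)-f^{(k)}(0)\frac{x^k}{k!}-\int_0^x\frac{(x-y)^{r-1}}{(r-1)!}g_r(y)\dd y\in\Pi.
\end{equation}
Write $f$ on $[-a,b]$ as the sum of its Taylor polynomial of degree $r-1$ at $0$ and a remainder $R$. Note that $x/\xi\in[-a,b]$ if and only if $\xi\notin xJ$.

By the integral form of $R$ and Fubini's theorem, $\int\tilde\kappa(\xi)R(x/\xi)\dd\xi$ equals the integral in~\eqref{structure}. The rest of $TR(x)$ is
\[
\int_{\RR\setminus xJ}\left(Q(\xi)+c(\xi)\xi^k\right)R(x/\xi)\dd\xi
=\int_{-a}^b\left(Q(x/y)+c(y)\frac{x^k}{y^k}\right)\frac{xR(y)}{y^2}\dd y.
\]
This converges because $R(y)=O(|y|^{k+2})$. It is a linear combination of $x,\dots,x^{k-1}$ and $x^{k+1}$, so it belongs to $\Pi$.

The Taylor polynomial does not contain $y^{k+1}$. For $j\ne k,k+1$, the image of $y^j$ is
\[
x^j\int_{\RR\setminus J}\kappa(\xi)\xi^{-j}\dd\xi+x^j\int_{J\setminus xJ}\left(Q(\xi)+c(\xi)\xi^k\right)\xi^{-j}\dd\xi.
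\]
In the second summand, a term $\xi^i$ of $Q$ with $i\ne j-1$ contributes a multiple of $x^j-x^{i+1}$. The term with $i=j-1$ contributes zero, since the logarithms coming from the two components of $J\setminus xJ$ cancel. The term $c(\xi)\xi^k$ contributes a multiple of $x^j-x^{k+1}$. So the image belongs to $\Pi$. Finally, the image of $y^k$ is
\[
x^k\left(G-\int_{xJ}c(\xi)\dd\xi+\int_{\RR\setminus xJ}Q(\xi)\xi^{-k}\dd\xi\right)\in x^k+\Pi.
\]
This proves~\eqref{structure}. \qed

\subsection{Proof of Lemma~\ref{lem_kernel}}

{\it Step 1: elementary kernels.} For $k=1$, take $\kappa=c(\xi)\xi\chi_J$ with $c=b^3$ on $\RR_+$ and $c=a^3$ on $\RR_-$. Then $G=a^2+b^2\ge\frac12$, and the left sides of (A), (B), (C) are $\frac12$, $\frac13$, $a^4+b^4$. So $\kappa$ is admissible.

Let $k\ge2$ and $(k+2)b^{k+1}\ge1$. Then also $(k+1)b^k\ge1$, because $(k+1)^{1/k}$ decreases in $k$. Take $\kappa=\xi^k\chi_{(0,1/b)}$. Here $G=1/b$, and the left sides of (A), (B), (C) are $b^{-k-1}/(k+1)$, $b^{-k-2}/(k+2)$ and $b$. So $\kappa$ is admissible.

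From now on $(k+2)b^{k+1}<1$. This implies the following strict lower bounds for $a$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
k&2&3&4&5&\ge6\\ \hline
a>&1/3&0.331&0.3&0.25&2/(k+2)
\end{array}
\end{equation}
The first four are checked by substitution. For the last one, $\ln(1+\frac2k)\le\frac1k+\frac1{k+2}$ gives $(1+\frac2k)^{k+1}\le e^{2+1/24}<8\le k+2$.

For $k=2$, take $\kappa=(c(\xi)\xi^2-1)\chi_J$ with $c=2b^2$ on $\RR_+$ and $c=2a^2$ on $\RR_-$. Then $G=3$, and the left sides of (A), (B), (C) are
\[
\frac{2\sqrt2-1}{3ab},\qquad\frac1{4a^2},\qquad\frac53(a^3+b^3).
\]
All three are less than $3$ for $\frac13<a\le\frac12$. It remains to consider $k\ge3$.

\medskip
{\it Step 2: Legendre measures.} Put $\tau=b-a$, so that $1-\tau^2=4ab$. Let $P_n$ be the Legendre polynomial with $P_n(1)=1$, and transfer it to $J$:
\[
\Lambda_n(\xi)=P_n(2ab\xi+\tau)=\frac1{n!}\frac{{\rm d}^n}{{\rm d}\xi^n}\big((1+a\xi)(b\xi-1)\big)^n.
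\]
With $\boldsymbol\delta_x$ denoting the unit mass at $x$, define the measures
\[
\omega_n=\boldsymbol\delta_{1/b}-(-1)^n\boldsymbol\delta_{-1/a}-\Lambda_n'\chi_J\dd\xi,\qquad
\nu_n=\xi^{-n-1}\left(\omega_n+\Lambda_n'\dd\xi\right).
\]
We have $\int\phi\dd\omega_n=\int_J\phi'\Lambda_n\dd\xi$, so $\omega_n$ annihilates $\mathcal P_n$. The measure $\nu_n$ is supported outside $J$. It is positive, because all zeros of $\Lambda_n'$ lie in $J$. Integrating by parts $n+1$ times and substituting $y=1/\xi$, we get for $i\ge0$
\[
\int\xi^{-i}\dd\nu_n=\frac{(2n+i+1)!}{n!\,(n+i)!}\int_{-a}^by^i(y+a)^n(b-y)^n\dd y.
\]
In particular,
\begin{equation}\label{moments}
\int\dd\nu_n=1,\qquad\int\xi^{-2}\dd\nu_n=1-\frac{2(2n+3)}{n+2}\,ab.
\end{equation}

\medskip
{\it Step 3: their Mellin transforms.} For $\re z<1$, let $m_n(z)\in\mathbb C^2$ have the coordinates $m_n^\pm(z)=\int_{\RR_\pm}|\xi|^{-z}\dd\omega_n$. If $\Lambda_n'=\sum_{i=1}^nq_i\xi^{i-1}$, then
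\[
m_n^+(z)=b^z\Big(1-\sum_{i=1}^n\frac{q_ib^{-i}}{i-z}\Big),\qquad
m_n^-(z)=a^z\Big((-1)^{n+1}-\sum_{i=1}^n\frac{(-1)^{i-1}q_ia^{-i}}{i-z}\Big).
\]
These formulas continue $m_n$ meromorphically. We claim that, for the Hermitian product in $\mathbb C^2$,
\begin{equation}\label{gram}
|m_n(z)|=1,\qquad\langle m_n(z),m_{n-1}(z)\rangle=\tau\qquad\text{if }\re z=\tfrac12.
\end{equation}
Indeed, let $|n-l|\le1$. The function $m_n^+(z)m_l^+(1-z)+m_n^-(z)m_l^-(1-z)$ is rational and tends to $b+(-1)^{n+l}a$ at infinity. It has at most simple poles, located at $z\in\{1,\dots,n\}$ and $1-z\in\{1,\dots,l\}$. For $1\le i\le n$, its residue at $z=i$ is $q_i\int\xi^{i-1}\dd\omega_l=0$. The other residues vanish by symmetry. So the function is constant. Since $1-z=\bar z$ on the line $\re z=\frac12$, we obtain~\eqref{gram}.

The identities $xP_n'-nP_n=P_{n-1}'$ and $xP_{n-1}'+nP_{n-1}=P_n'$ give, on comparing densities and atoms,
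\begin{align*}
2ab\left(\xi\omega_n+n\Lambda_n\chi_J\dd\xi\right)&=\omega_{n-1}-\tau\omega_n,\\
2ab\left(\xi\omega_{n-1}-n\Lambda_{n-1}\chi_J\dd\xi\right)&=\omega_n-\tau\omega_{n-1}.
\end{align*}
For $\re z<0$, integrate $z|\xi|^{-z}\xi^{-1}$ against these measures over $\RR_\pm$, and use that $m_n^\pm(z)=-z\int_{J\cap\RR_\pm}\Lambda_n|\xi|^{-z}\xi^{-1}\dd\xi$. With $\Sigma={\rm diag}(1,-1)$, this yields
\begin{align*}
2ab(z-n)\,m_n(z)&=z\Sigma\big(m_{n-1}(z+1)-\tau m_n(z+1)\big),\\
2ab(z+n)\,m_{n-1}(z)&=z\Sigma\big(m_n(z+1)-\tau m_{n-1}(z+1)\big).
\end{align*}
Both identities hold for all $z$ by continuation. The first one and~\eqref{gram} give
\begin{equation}\label{left}
|m_n(z)|^2=\frac{|z|^2}{ab\,|z-n|^2}\qquad\text{if }\re z=-\tfrac12.
\end{equation}
Adding $\tau$ times the first identity to the second, we get
\[
2z\Sigma m_n(z+1)=(z+n)\big(m_{n-1}(z)-\tau m_n(z)\big)+2\tau z\,m_n(z).
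\]
By~\eqref{gram} the two summands are orthogonal when $\re z=\frac12$. Therefore
\begin{equation}\label{right}
|2z\,m_n(z+1)|^2=(1-\tau^2)|z+n|^2+4\tau^2|z|^2\qquad\text{if }\re z=\tfrac12.
\end{equation}

\medskip
{\it Step 4: the kernel and condition {\rm(C)}.} Put $j=0$ if $3\le k\le5$ and $j=1$ if $k\ge6$, and let $n=k-1+j$. Define
\[
\varphi_0(x)=x^k\chi_{(0,1)}(x),\qquad
\varphi_1(x)=\frac{2(k+1)x^k\chi_{(0,1)}(x)-2kx^{-k-1}\chi_{(1,\infty)}(x)}{2k+1}.
\]
For $-k<\re z<k+1$, the transforms $\hat\varphi_j(z)=\int_0^\infty\varphi_j(x)x^{-z}\dd x$ are
\[
\hat\varphi_0(z)=\frac1{k+1-z},\qquad\hat\varphi_1(z)=\frac{2z}{(k+1-z)(z+k)}.
\]
We take
\[
\kappa(\xi)=\int\varphi_j(\xi/\eta)\,\eta^{-j}\,\frac{{\rm d}\omega_n(\eta)}{|\eta|}.
\]
On each component of $\RR\setminus\bar J$, this function vanishes if $j=0$ and is a multiple of $|\xi|^{-k-1}$ if $j=1$.

We have $\eta^{-j}\omega_n=\eta^k\nu_n-\eta^{-j}\Lambda_n'\dd\eta$. Here $\eta^{-j}\Lambda_n'$ is a combination of the powers $\eta^i$ with $-j\le i\le k-2$, and
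\[
\int_\RR\varphi_j(\xi/\eta)\,\eta^i\frac{{\rm d}\eta}{|\eta|}=\hat\varphi_j(i+1)\,\xi^i.
\]
As $\hat\varphi_1(0)=0$, no negative power of $\xi$ appears. Hence there is $Q\in\mathcal P_{k-2}$ such that
\[
(\kappa(\xi)-Q(\xi))\,\xi^{-k}=\int\psi(\xi/\eta)\frac{{\rm d}\nu_n(\eta)}{|\eta|},\qquad\psi(x):=x^{-k}\varphi_j(x).
\]
The function $\psi$ equals a constant $\psi_0$ on $(0,1)$, and $\nu_n$ is supported outside $J$. So $\tilde\kappa=0$ on $J$ if we put $c=\psi_0\int_{\RR_\pm}|\eta|^{-1}\dd\nu_n$ on $\RR_\pm$. In particular, $\kappa$ is bounded and integrable. By~\eqref{moments}, $G=\hat\varphi_j(k)=1$. Next,
\[
\int_\RR\frac{|\tilde\kappa|}{|\xi|^{k+2}}\dd\xi\le\int\eta^{-2}\dd\nu_n\cdot\int_1^\infty\frac{|\psi(x)-\psi_0|}{x^2}\dd x.
\]
The last factor equals $1$ for $j=0$ and $\frac{k+2}{k+1}$ for $j=1$. In the latter case $2(2k+3)ab>1$ by~\eqref{table}. In both cases (C) follows from~\eqref{moments}.

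\medskip
{\it Step 5: conditions {\rm(A)} and {\rm(B)}.} The vector with coordinates $\int_{\RR_\pm}\kappa|\xi|^{-z}\dd\xi$ equals $\hat\varphi_j(z)\Sigma^jm_n(z+j)$. This holds for $-k<\re z<0$ by Fubini's theorem, and for $-k<\re z<1$ by analytic continuation. By Plancherel's theorem, for $\sigma=\pm\frac12$,
\begin{equation}\label{planch}
\int_\RR\kappa^2|\xi|^{1-2\sigma}\dd\xi=\frac1{2\pi}\int_{\re z=\sigma}|\hat\varphi_j(z)|^2\,|m_n(z+j)|^2\,|{\rm d}z|.
\end{equation}
We use the elementary integral
\[
H(\alpha,\beta):=\frac1{2\pi}\int_\RR\frac{(y^2+\frac14)\dd y}{(y^2+\alpha^2)(y^2+\beta^2)}=\frac1{2(\alpha+\beta)}\Big(1+\frac1{4\alpha\beta}\Big),
\]
and we put
\[
H_k=H\left(k-\tfrac12,k+\tfrac32\right)=\frac{1+\varepsilon_k}{2(2k+1)},\qquad\varepsilon_k=\frac1{(2k-1)(2k+3)}.
\]

Let $3\le k\le5$. From~\eqref{gram}, \eqref{left} and~\eqref{planch},
\[
\int\kappa^2\dd\xi=\frac1{2k+1},\qquad\int\xi^2\kappa^2\dd\xi=\frac{H_k}{ab}.
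\]
The function $\kappa$ vanishes outside $\bar J$, which has length $1/(ab)$. By the Schwarz inequality and $2a\le1$, the squares of the left sides of (A) and (B) do not exceed
\[
\frac{1+\varepsilon_k}{2(2k+1)a^2b}.
\]
The numerator is at most $46/45<1.023$. The function $a^2(1-a)$ increases on $[0,\frac12]$, so by~\eqref{table} the denominator exceeds $1.026$, $1.13$, $1.03$ for $k=3,4,5$ respectively. Thus (A) and (B) hold.

Let $k\ge6$. From~\eqref{gram}, \eqref{right} and~\eqref{planch},
\[
\int\xi^2\kappa^2\dd\xi=4H_k,\qquad
\int\kappa^2\dd\xi=\frac{1-\tau^2}{2k+1}+4\tau^2H\left(k+\tfrac12,k+\tfrac12\right)\le4H_k.
\]
This gives (A), since
\[
\Big(\int|\kappa|\dd\xi\Big)^2\le\pi\int(1+\xi^2)\kappa^2\dd\xi\le8\pi H_k\le\frac{4\pi}{13}\cdot\frac{166}{165}<1.
\]
On each of the rays $I=\{\pm\xi>1/a\}$, the function $|\xi\kappa|$ is a multiple of $|\xi|^{-k}$. Hence $(\int_I|\xi\kappa|)^2=\frac{2k-1}{a(k-1)^2}\int_I\xi^2\kappa^2$. Together with the Schwarz inequality and~\eqref{table}, this gives
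\begin{align*}
\Big(\int_{\RR_\pm}|\xi\kappa|\dd\xi\Big)^2&\le\frac1a\Big(1+\frac{2k-1}{(k-1)^2}\Big)4H_k
\le\frac{k+2}{2k+1}\cdot\frac{k^2}{(k-1)^2}\,(1+\varepsilon_k)\\
&\le\frac8{13}\cdot\frac{36}{25}\cdot\frac{166}{165}<1.
\end{align*}
So (B) holds as well. \qed

\subsection{Proof of the main result of Section~\ref{low}}

\begin{proof}[Proof of Theorem~\ref{thm_low}]
Replacing $f$ by $\pm f(\pm x)$, we may assume that $f^{(k)}(t)=\|f^{(k)}\|_\infty$ at some $t\in[-1,0]$. If $t=-1$, take $g=f$. Otherwise $f^{(k+1)}(t)=0$. Put $a=(1+t)/2$, $b=1-a$ and $f_1(y)=f(t+2y)$ for $y\in[-a,b]$. By Lemmas~\ref{lem_operator} and~\ref{lem_kernel}, the function $g(x)=Tf_1((x+1)/2)$ satisfies~\eqref{main}.
\end{proof}

\section{Case $k\in\{r-2,r-1\}$}\label{high}

Consider the boundary conditions
\begin{equation}\label{bc}
v^{(i)}(-1)=\delta_{i,r-k-1},\qquad v^{(i)}(1)=0,\qquad i=0,\dots,r-1,
\end{equation}
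with the Kronecker symbol $\delta_{i,j}$. Up to a sign, these are the conditions used in~\cite{Sko}. If $v\in L_1^r$ satisfies them, then integration by parts gives
\begin{equation}\label{repr}
f^{(k)}(-1)=(-1)^{k+1}\int_\II fv^{(r)}+(-1)^{r-k}\int_\II f^{(r)}v,\qquad f\in L_1^r.
\end{equation}
Let $\mathcal V$ be the set of all $v\in L_\infty^r$ satisfying~\eqref{bc}. For $v\in\mathcal V$, the function $v^{(r)}$ is bounded and non-zero. Therefore $\|f\|_v:=[f,v^{(r)}]$ is a rearrangement-invariant norm equivalent to $\|f\|_1$.

\begin{lemma}\label{lem_dual}
Let $0\le k\le r-1$ and $f\in L_1^r$. If
\begin{equation}\label{dual}
\|f^{(k)}\|_\infty\le\|f\|_v+[f^{(r)},v]
\end{equation}
for every $v\in\mathcal V$, then there is $g\in L_1^r$ satisfying~\eqref{main}.
\end{lemma}

We may {\it transfer} a pair $f,v$ to any interval $[0,\ell]$, replacing it by $f(\gamma y-1)$ and $\gamma^{k+1-r}v(\gamma y-1)$ with $\gamma=2/\ell$. The conditions~\eqref{bc} then hold at $0$ and $\ell$, and each term of~\eqref{dual} is multiplied by $\gamma^k$. The next lemma chooses a convenient $\ell$ and provides a second differentiation formula.

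\begin{lemma}\label{lem_density}
Let $1\le k\le r-1$ and $v\in\mathcal V$. After transfer to $[0,\ell]$ with a suitable $\ell\ge2$, there is a continuous probability density $\rho$ supported on $[0,2]$ such that:
\begin{enumerate}
\item $\left|\int_0^2f^{(k)}(c+y)\rho(y)\dd y\right|\le\|f\|_v$ for all $f\in L_1^r[0,\ell]$ and $0\le c\le\ell-2$;
\item $\|(y-\cdot)_+^k/k!\|_v\le\Phi(y):=\frac12(2y)^k$ for $0\le y\le2$;
\item $\rho$ is symmetric about $1$ and non-decreasing on $[0,1]$;
\item $\int(y-1)^2\rho(y)\dd y\le\frac1{k+2}$;
\item the function $w(y)=\int_{-\infty}^y\rho$ satisfies $\frac12y^{k+1}\le w(y)\le\frac12y$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm_high}
Let $k\ge1$ and $k\in\{r-2,r-1\}$. For every $f\in L_1^r$ there is $g\in L_1^r$ satisfying~\eqref{main}.
\end{theorem}

\subsection{Proofs of Lemmas~\ref{lem_dual} and~\ref{lem_density}}

\begin{proof}[Proof of Lemma~\ref{lem_dual}]
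If $f^{(k)}\equiv0$, take $g=0$. Otherwise we may assume that $\|f^{(k)}\|_\infty=1$. In $L_1\times L_1$ consider the sets
\[
\mathcal C=\{(g_0,g_1):g_0\prec f,\ g_1\prec f^{(r)}\},\qquad
\mathcal H=\{(g,g^{(r)}):g\in L_1^r,\ g^{(k)}(-1)=1\}.
\]
The first is convex and weakly compact by (R4), and the second is a closed affine subspace. Suppose that they are disjoint. Then there is a functional $\mathcal F(g_0,g_1)=\int g_0\mu+(-1)^{r-k}\int g_1v$, with $\mu,v\in L_\infty$, such that $0\le\sup_{\mathcal C}\mathcal F<\inf_{\mathcal H}\mathcal F$.

Being bounded below on $\mathcal H$, this functional is constant there, and we normalize the constant to be $1$. Then $\mathcal F(g,g^{(r)})=g^{(k)}(-1)$ for all $g\in L_1^r$. Compactly supported $g$ show that $v\in L_\infty^r$ and $\mu=(-1)^{k+1}v^{(r)}$. Arbitrary $g$ then give~\eqref{bc}. So $v\in\mathcal V$. By (R2), $\|f\|_v+[f^{(r)},v]=\sup_{\mathcal C}\mathcal F<1$, which contradicts~\eqref{dual}.
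\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_density}]
The function
\[
x\mapsto\min\left\{\|P\chi_{[-1,x]}\|_v:P\in\mathcal P_k,\ P^{(k)}=1\right\}
\]
is continuous on $(-1,1]$ and tends to $0$ as $x\to-1$. At $x=1$ it is at least $1$ by~\eqref{repr}. So it equals $1$ at some point $x$. Choose $\ell$ so that the transfer takes $[-1,x]$ to $[0,2]$. Then the functional $Q\mapsto Q^{(k)}$ has norm $1$ on the subspace $\mathcal P_k$ of $(L_1[0,2],\|\cdot\|_v)$. By the Hahn-Banach theorem there is $\mu\in L_\infty[0,2]$ with
\begin{equation}\label{mu}
\Big|\int_0^2f\mu\Big|\le\|f\|_v\quad(f\in L_1[0,2]),\qquad\int_0^2Q\mu=Q^{(k)}\quad(Q\in\mathcal P_k).
\end{equation}
Let $P$ be a minimizing polynomial, restricted to $[0,2]$. Thus $\int P\mu=\|P\|_v=1$. After symmetrization, both $P$ and $\mu$ have the parity of $k$ with respect to the point $1$.

By~\eqref{mu}, $\int\tilde P\mu\le\int P\mu$ for every $\tilde P$ with $\tilde P^*=P^*$. Changing the signs of $P$, we see that $P\mu\ge0$ a.e. Rearranging $P$ inside an interval where it is strictly monotone, we see that $\mu$ coincides there a.e.\ with a function that is monotone in the same direction. Moreover, $P$ has $k$ simple zeros in $(0,2)$. Otherwise some non-zero $Q\in\mathcal P_{k-1}$ would satisfy $QP\ge0$, and then $\int Q\mu>0$, contrary to~\eqref{mu}.

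P\'olya's inequality (see~\cite{AZ}) states that, for a monic polynomial $Q$ of degree $k$ with real zeros, the set $\{x\in\RR:|Q(x)|\le\theta\}$ has measure at most $4(\theta/2)^{1/k}$. Hence $k!\,P^*(x)\ge2\cdot4^{-k}(2-x)_+^k$. For $y\le2$ and $x\ge0$ we get
\[
\frac{(y-x)_+^k}{k!}\le\Big(\frac y2\Big)^k\frac{(2-x)_+^k}{k!}\le\Phi(y)P^*(x).
\]
This proves assertion~2.

Put $\rho(y)=\int_0^2\frac{(x-y)_+^{k-1}}{(k-1)!}\mu(x)\dd x$. By~\eqref{mu}, $\rho$ vanishes outside $(0,2)$. We have $\rho^{(k)}=(-1)^k\mu$, so $\int f\mu=\int f^{(k)}\rho$ and $\int\rho=1$. This proves assertion~1. Each differentiation of a non-zero compactly supported function adds at least one sign change, and $\mu$ has at most $k$ sign changes. So $\rho$ has none and $\rho'$ has at most one. Thus $\rho$ is a probability density and assertion~3 holds. In particular, $w$ is convex on $[0,1]$ and $w(1)=\frac12$, whence $w(y)\le y/2$ there.

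For the remaining estimates we use the variable $x=y-1\in[-1,1]$. Let $\eta$ be a smooth function with $\eta(\pm1)=0$ and $\eta P'\ge0$ on $[-1,1]$. It vanishes at the ends of each interval of monotonicity of $P$. Integrating by parts on these intervals, we obtain
\begin{equation}\label{test}
\int\rho\,\eta^{(k+1)}\dd x=\int\mu\,\eta'\dd x=-\int\eta\dd\mu\le0.
\end{equation}

First take $\eta=(1-x^2)^2P'$. The zeros of $P'$ are symmetric and lie in $(-1,1)$. Hence $(k-1)!\,P'=x^{k-1}-\sigma x^{k-3}+\dots$ with $0\le\sigma\le\frac{k-1}2$, and $\eta^{(k+1)}$ is a positive multiple of $(k+2)(k+3)x^2-2(\sigma+2)$. So~\eqref{test} gives assertion~4.

Next, let $\psi\ge0$ be smooth and compactly supported in $(-1,1)$. Let $\phi^{(k)}=\psi$, where $\phi$ vanishes at $1$ and at the $k-1$ zeros of $P'$. By the formula for the interpolation error, $(x-1)P'\phi\ge0$. So~\eqref{test} applies to $\eta=-(1+x)\phi$ and gives
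\[
\int\rho\,\big((1+x)\psi'+(k+1)\psi\big)\dd x\ge0.
\]
This means that $k\rho-(1+x)\rho'\ge0$. In the variable $y$, the function $\rho(y)/y^k$ is therefore non-increasing, and hence so is $w(y)/y^{k+1}$. As $w(1)=\frac12$, assertion~5 follows.
\end{proof}

\subsection{Proof of the main result of Section~\ref{high}}

Fix $f$ and $v\in\mathcal V$, and transfer them to the interval $[0,\ell]$ of Lemma~\ref{lem_density}. By Lemma~\ref{lem_dual} it suffices to prove~\eqref{dual}. Put $F=f^{(k)}$. Both sides of~\eqref{dual} are unchanged when $f$ is reflected or multiplied by $-1$. So we may assume that $F(t)=\|F\|_\infty$ with $t\le\ell/2$. By (R2), it is enough to find a function $u$ such that
\begin{equation}\label{goal}
F(t)\le\|f\|_v+\Big|\int_0^\ell f^{(r)}u\Big|\qquad\text{and}\qquad u\prec v.
\end{equation}
Put $c=(t-1)_+$, so that $c\le\ell-2$. Let $Y$ be a random variable with density $\rho(\cdot-c)$. By Lemma~\ref{lem_density}, $\EE F(Y)\le\|f\|_v$.

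We shall use two observations on distribution functions. First, if a non-negative function on an interval is convex and vanishes at one end, then its distribution function is convex on $(0,\infty)$. If it is concave, then its distribution function is concave between $0$ and the maximum. Second:
\begin{itemize}
\item[(S)] Let $\Delta$ be concave on $(0,\theta_0)$ and non-negative on $(\theta_0,\infty)$. Suppose that $\Delta(\theta_0-0)\ge0$ and $\int_0^\infty\Delta\ge0$. Then $\int_\theta^\infty\Delta\ge0$ for all $\theta\ge0$.
\end{itemize}
Indeed, such a function changes sign at most once, from minus to plus.

\begin{proof}[Proof of Theorem~\ref{thm_high} for $k=r-2$]
Put $\varepsilon=\frac1{k+1}$. By Taylor's formula, $v(y)=y+\int\frac{(y-x)_+^{k+1}}{(k+1)!}v^{(r)}(x)\dd x$. So assertion~2 of Lemma~\ref{lem_density} gives
\begin{equation}\label{v2}
|v(y)-y|\le\varepsilon y\,\Phi(y),\qquad0\le y\le2.
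\end{equation}
By the convexity of $\ln(1+1/x)$,
\begin{equation}\label{jensen}
(1+2\varepsilon)^k\le\prod_{i=1}^k\Big(1+\frac1i\Big)=k+1.
\end{equation}
Note also that $F'(t)=0$ if $t>0$.

{\it Let $t\le\frac12+\varepsilon$.} We have $F(t)=F(0)-\int_0^tyF''(y)\dd y$. By~\eqref{repr}, the inequality in~\eqref{goal} holds with $u(y)=v(y)-y\chi_{[0,t]}(y)$. On $[0,t]$, relations~\eqref{v2} and~\eqref{jensen} give $|v(y)-y|\le y/2\le v(y)$. Thus $|u|\le|v|$.

{\it Let $t>\frac12+\varepsilon$.} By Taylor's formula at $t$, $\EE F(Y)=F(t)+\int F''u$, where
\[
u(y)=\EE(y-Y)_+\quad(y<t),\qquad u(y)=\EE(Y-y)_+\quad(y>t).
\]
So the inequality in~\eqref{goal} holds. Since $0\le\EE Y-t\le\frac12-\varepsilon$, assertion~4 gives $\EE(Y-t)^2\le(\frac12-\varepsilon)^2+\varepsilon=\frac14+\varepsilon^2$. Therefore
\begin{gather*}
\|u\|_1=\tfrac12\EE(Y-t)^2\le\tfrac18(1+4\varepsilon^2),\\
\|u\|_\infty=\tfrac12\big(\EE Y-t+\EE|Y-t|\big)\le\tfrac12(1-\varepsilon+\varepsilon^2).
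\end{gather*}
By~\eqref{v2}, $|v|\ge V$, where $V(y)=y(1-\varepsilon\Phi(y))_+$. The function $V$ is concave on its support $[0,y_0]$, where $y_0=\frac12(2k+2)^{1/k}\le2$. As $\varepsilon\le\frac12$, we have $V(\frac12)=\frac12(1-\frac\varepsilon2)\ge\|u\|_\infty$. By~\eqref{jensen} and $4^{1/k}\ge1+\frac1k$,
\[
8\|V\|_1=\frac k{k+2}\,4^{1/k}(k+1)^{2/k}\ge\frac{(1+2\varepsilon)^2}{1+\varepsilon}\ge1+2\varepsilon\ge8\|u\|_1.
\]
The function $d_u$ is the sum of two convex functions, one for each side of $t$. So (S) applies to $\Delta=d_V-d_u$ with $\theta_0=\max V$. By (R1), $u\prec V\prec v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_high} for $k=r-1$]
Put $h=2^{1/k-1}\in(\frac12,1]$, so that $\Phi(y)=(y/h)^k$. Taylor's formula and assertion~2 of Lemma~\ref{lem_density} now give
\begin{equation}\label{v1}
|v(y)-1|\le\Phi(y),\qquad0\le y\le2.
\end{equation}
Hence $|v|\ge V:=(1-\Phi)_+$. We have
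\[
d_V(\theta)=\tfrac12(2-2\theta)_+^{1/k},\qquad\|V\|_1=\frac{2^{1/k}}{2(1+1/k)}\ge\frac{e\ln2}4>0.47,
\]
and $\|V\|_1=\frac12$ for $k=1$. By assertion~3, $\rho$ is a mixture of uniform densities on intervals centered at $1$ (Khinchine's representation). So the Schwarz inequality and assertion~4 give
\begin{equation}\label{mean}
\int|y-1|\rho(y)\dd y\le\frac12\sqrt{\frac3{k+2}}\le\|V\|_1.
\end{equation}
Put
\[
u_1=v-\chi_{[0,t]},\qquad u_2=1-w(\cdot-c)-\chi_{[0,t]}.
\]
By~\eqref{repr}, $F(t)\le\|f\|_v-\int F'u_1$. Also $F(t)=\EE F(Y)-\int F'u_2$. So the inequality in~\eqref{goal} holds for every convex combination $u$ of $u_1$ and $u_2$. It remains to choose one with $u\prec v$. Below, $\phi(x)=(|x|-\theta)_+$ with $\theta\ge0$.

{\it Let $t\le h$.} Take $u=u_1$. The function $\phi(x-1)-\phi(x)$ is non-increasing, and $v(y)\ge1-y/h$ on $[0,h]$. Hence
\[
\int_0^\ell\big(\phi(u)-\phi(v)\big)\le\int_0^t\big(\phi(y/h)-\phi(1-y/h)\big)\dd y\le0.
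\]

{\it Let $t\ge1$.} Take $u=u_2$. Then $|u|$ consists of two copies of the restriction of $w$ to $[0,1]$. So $d_u$ is convex and $\|u\|_\infty=\frac12$. By~\eqref{mean}, $\|u\|_1\le\|V\|_1$. Now (S), with $\Delta=d_V-d_u$ and $\theta_0=1$, gives $u\prec V\prec v$.

{\it Let $h<t<1$.} Then $k\ge2$, $h\le1/\sqrt2$ and $c=0$. Take $u=\frac13u_1+\frac23u_2$. Define $\alpha$ on $(0,h)$ and $\beta$ on $(h,\ell)$ by
\[
\alpha=\tfrac13\Phi+\tfrac23w,\qquad
\beta=\begin{cases}\frac12+w&\text{on }(h,t),\\ 1-w&\text{on }(t,\ell).\end{cases}
\]
On $(0,h)$ we have $|u|\le\alpha$ and $|v|\ge V$ by~\eqref{v1}. On $(h,\ell)$ we have $|u|\le\frac13|v|+\frac23\beta$, whence $\phi(u)\le\phi(v)+\frac23\phi(\beta)$. Therefore
\[
\int_0^\ell\big(\phi(v)-\phi(u)\big)\ge\int_\theta^\infty\Delta,\qquad\Delta:=d_V-d_\alpha-\tfrac23d_\beta.
\]
We check the assumptions of (S) with $\theta_0=\frac12$.

The function $d_\alpha$ is convex. For $\theta<\frac12$, $d_\beta(\theta)$ is the sum of $1-h$ and the distribution function of $1-w$ on $(1,2)$. The latter is convex and vanishes at $\frac12$. Hence $\Delta$ is concave on $(0,\frac12)$, and $d_\beta(\frac12-0)=1-h$.

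For $\theta\ge1$ we have $\Delta=0$. Let $\frac12\le\theta<1$ and put $\zeta=2-2\theta$. Then $d_V=\frac12\zeta^{1/k}\ge\frac12\sqrt\zeta$ and $d_\beta\le1-h$. Also $\alpha\le\frac12$ on $(0,\frac12)$ and $\alpha\le\frac23$ on $(0,h)$. There are three ranges of $\theta$.
\begin{itemize}
\item If $\theta\le\frac23$, then $d_\alpha+\frac23d_\beta\le h-\frac12+\frac23(1-h)<0.403<\frac12\sqrt{2/3}\le d_V$. The same estimate gives $\Delta(\frac12-0)\ge0$.
\item If $\frac23<\theta\le\frac34$, then $d_\alpha=0$ and $\frac23d_\beta\le\frac13<\frac12\sqrt{1/2}\le d_V$.
\item Let $\theta>\frac34$, so that $d_\alpha=0$ and $\zeta<\frac12$. The set $\{\beta>\theta\}$ consists of the points of $(h,t)$ where $w>\frac{1-\zeta}2>\frac14$ and the points of $(t,1)$ where $w<\frac\zeta2<\frac14$. Since $w$ is non-decreasing, only one of these two types occurs. We apply assertion~5. Points of the first type lie in $(1-\zeta,1)$, and $\frac23\zeta\le\frac12\sqrt\zeta\le d_V$. Points of the second type lie in $(\frac12,x)$ with $x=\zeta^{1/(k+1)}$, and $x-\frac12\le\frac12x^2\le\frac12\zeta^{1/k}=d_V$.
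\end{itemize}
So $\Delta\ge0$ on $[\frac12,\infty)$.

Finally, put $U(y)=\int_0^yw$. By the symmetry of $\rho$, $\int_t^\ell(1-w)=1-t+U(t)$. Hence
\[
\int_0^h\alpha=\tfrac13\left(h-\|V\|_1\right)+\tfrac23U(h),\qquad
\int_h^\ell\beta=\tfrac12(t-h)+1-t+2U(t)-U(h),
\]
and consequently
\[
\int_0^\infty\Delta=\frac43\Big(\|V\|_1-\Big(\frac12-\frac t4+U(t)\Big)\Big).
\]
The function $\frac12-\frac t4+U(t)$ is convex in $t$. At $t=\frac12$ it is at most $\frac7{16}$, by assertion~5. At $t=1$ it is at most $\frac14+\frac{\sqrt3}8<0.467$, because $2U(1)$ is the left side of~\eqref{mean} and $k\ge2$. Both bounds are less than $\|V\|_1$. Thus $\int_0^\infty\Delta>0$, and (S) gives $u\prec v$.
\end{proof}

\section{Uniform case}\label{uniform}

In this section $r\in\mathbb N$ and $0\le k\le r-1$ are arbitrary. We begin with the main result of the paper.

\begin{theorem}\label{thm_main}
For every $f\in L_1^r$ there is $g\in L_1^r$ such that
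\[
g\prec f,\qquad g^{(r)}\prec f^{(r)},\qquad g^{(k)}(-1)=\|f^{(k)}\|_\infty.
\]
\end{theorem}

It yields the Karlin-type equality and the extremal functions of the Landau-Kolmogorov problem. We write $\{x\}^{q}=|x|^q\sgn x$.

\begin{theorem}\label{thm_LK}
Let $1\le p,s\le\infty$ and $\delta>0$. Then
\[
\Omega(\delta)=\Omega_{-1}(\delta)\qquad\text{and}\qquad\Gamma=\Gamma_{-1}.
\]
Both equalities remain true when $\|f\|_p$ and $\|f^{(r)}\|_s$ are replaced by any two rearrangement-invariant norms. If $1<p,s<\infty$, then
\begin{equation}\label{formula}
\Omega(\delta)=\min\left\{\delta\|v^{(r)}\|_{p'}+\|v\|_{s'}:v\in L_{p'}^r\text{ satisfies~\eqref{bc}}\right\}.
\end{equation}
The minimizer $v$ is unique. For some $\lambda>0$ it solves the equation
\begin{equation}\label{euler}
(-1)^r\left(\{v^{(r)}\}^{p'-1}\right)^{(r)}+\lambda\{v\}^{s'-1}=0,
\end{equation}
and a multiple of $\{v^{(r)}\}^{p'-1}$ is extremal for $\Omega(\delta)$.
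\end{theorem}

For $p=s=2$, equation~\eqref{euler} is the linear equation studied in~\cite{Sko}. The next theorem concerns the Stechkin problem and the problem of optimal recovery.

\begin{theorem}\label{thm_stechkin}
Let $1\le p,s\le\infty$, $N\ge0$ and $\delta>0$. Then
\[
E_N=B_{-1}(N),\qquad\mathcal E_\delta(\mathscr O)=\mathcal E_\delta(\mathscr L)=\Omega_{-1}(\delta).
\]
\end{theorem}

The last theorem concerns polynomials and the least constant $A$ in~\eqref{additive}.

\begin{theorem}\label{thm_markov}
Let $\|\cdot\|_X$ be a rearrangement-invariant norm, and let $Q_0$ have the least norm among all $Q\in\mathcal P_{r-1}$ with $Q^{(k)}(-1)=1$. Then the sharp constant in the inequality
\[
\|Q^{(k)}\|_\infty\le M\|Q\|_X,\qquad Q\in\mathcal P_{r-1},
\]
is $M=1/\|Q_0\|_X$. Suppose further that $X=L_p$ with $1\le p<\infty$, and define $v_0$ by
\[
v_0^{(r)}=(-1)^{k+1}M^p\{Q_0\}^{p-1},\qquad v_0(1)=\dots=v_0^{(r-1)}(1)=0.
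\]
Then, for $1\le s\le\infty$,
\begin{equation}\label{least}
\|f^{(k)}\|_\infty\le M\|f\|_p+\|v_0\|_{s'}\|f^{(r)}\|_s,\qquad f\in L_s^r,
\end{equation}
and neither of the two constants can be decreased.
\end{theorem}

\subsection{Proofs of main results of Section~\ref{uniform}}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $k\ge1$ this is Theorems~\ref{thm_low} and~\ref{thm_high}. Let $k=0$. We may assume that $f(t)=\|f\|_\infty$ for some $t\in\II$. Put $a=\frac{1+t}2$, $b=\frac{1-t}2$ and
\[
g(x)=b\,f\big(t+b(x+1)\big)+a\,f\big(t-a(x+1)\big).
\]
Then $g(-1)=f(t)$. The maps $f\mapsto g$ and $f^{(r)}\mapsto g^{(r)}$ have norm at most $1$ in $L_1$ and in $L_\infty$, so (R3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_LK}]
If $f$ satisfies the constraints, then by (R2) so does the function $g$ of Theorem~\ref{thm_main}. Hence $\Omega=\Omega_{-1}$ for any pair of rearrangement-invariant norms. It follows that $B=B_{-1}$ and $\Gamma=\Gamma_{-1}$.

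Let $1<p,s<\infty$. By~\eqref{repr} and H\"older's inequality, $\Omega_{-1}(\delta)$ does not exceed the right side of~\eqref{formula}. The minimum is attained, because the functional is convex, continuous and coercive on a closed affine subspace of a reflexive space. By the strict convexity of $L_{s'}$, two minimizers are proportional, and by~\eqref{bc} they coincide. For the minimizer $v$, both $v$ and $v^{(r)}$ are non-zero. Put
\[
f=(-1)^{k+1}\delta\,\frac{\{v^{(r)}\}^{p'-1}}{\|v^{(r)}\|_{p'}^{p'-1}}.
\]
Varying $v$ by compactly supported functions, we find that $f\in L_s^r$ and
\[
f^{(r)}=(-1)^{r-k}\,\frac{\{v\}^{s'-1}}{\|v\|_{s'}^{s'-1}}.
\]
This is~\eqref{euler}. We have $\|f\|_p=\delta$ and $\|f^{(r)}\|_s=1$, and~\eqref{repr} gives $f^{(k)}(-1)=\delta\|v^{(r)}\|_{p'}+\|v\|_{s'}$. So~\eqref{formula} holds and $f$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stechkin}]
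Put $B=B_{-1}(N)$. By Theorem~\ref{thm_LK} and~\eqref{relations}, $E_N\ge B$. Let $B<\infty$. By Theorem~\ref{thm_LK}, the map $(f,f^{(r)})\mapsto f^{(k)}\in L_\infty$, defined on a subspace of $L_p\times L_s$, is bounded by the seminorm $N\|g_0\|_p+B\|g_1\|_s$. The Hahn-Banach theorem holds for operators with values in $L_\infty$, since $L_\infty$ is a Dedekind complete lattice (L.\,V.~Kantorovich; see~\cite[Chapter~1]{AB}). So the map extends to $L_p\times L_s$ with the same bound. Thus
\[
f^{(k)}=Sf+Rf^{(r)},\qquad f\in L_s^r,
\]
for linear operators with $\|S\|\le N$ and $\|R\|\le B$. Hence $E_N\le B$.

The function $\Omega_{-1}$ is finite, concave and non-decreasing on $(0,\infty)$. Therefore $\inf_{N\ge0}(B_{-1}(N)+N\delta)=\Omega_{-1}(\delta)$, and~\eqref{relations} gives the remaining equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_markov}]
If $f\in\mathcal P_{r-1}$ in Theorem~\ref{thm_main}, then $g^{(r)}\prec0$, so $g\in\mathcal P_{r-1}$. Together with (R2), this proves that $M=1/\|Q_0\|_X$.

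Let $X=L_p$, $p<\infty$, and put $\mu_0=M^p\{Q_0\}^{p-1}$. Then $\|\mu_0\|_{p'}=M$. By the minimality of $Q_0$, we have $\int Q\mu_0=Q^{(k)}(-1)$ for all $Q\in\mathcal P_{r-1}$. Integration by parts now shows that $v_0$ satisfies~\eqref{bc}. By~\eqref{repr}, inequality~\eqref{least} holds with $|f^{(k)}(-1)|$ on the left. By Theorem~\ref{thm_main}, it holds as stated.

The polynomial $Q_0$ shows that $M$ cannot be decreased. Suppose that~\eqref{additive} holds with the constants $M$ and $B$. By the Hahn-Banach theorem, $f^{(k)}(-1)=Sf+Rf^{(r)}$ for some functionals $S$ on $L_p$ and $R$ on $L_s$ with $\|S\|\le M$ and $\|R\|\le B$. We have $SQ_0=1=M\|Q_0\|_p$ and $Q_0\ne0$ a.e. So the case of equality in H\"older's inequality gives $Sf=\int f\mu_0$. By~\eqref{repr}, $R$ is then integration against $(-1)^{r-k}v_0$. Therefore $B\ge\|v_0\|_{s'}$.
\end{proof}

\end{document}
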